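\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\rd{\R^d}
\def\rdd{\R^{2d}}
\def\zd{\mathbb{Z}^d}
\def\zdd{\mathbb{Z}^{2d}}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\la{\langle}
\def\ra{\rangle}
\def\one{\mathbf{1}}
\def\ul{\mathrm{ul}}

\begin{document}

\begin{abstract}
We determine how smooth the symbol and the phase of a Fourier integral operator of Schr\"odinger type must be to guarantee boundedness on the modulation space $M^{p,q}(\rd)$. The almost diagonalization theorem of Cordero, Nicola and Rodino is first strengthened to a square-summable estimate, which holds for phases of finite smoothness and characterizes the Sobolev regularity of the symbol. We then find, for all $1\leq p,q\leq\infty$, exactly which Besov classes $B^s_{\infty,r}$ yield bounded operators, endpoints included. On $M^p$ the critical smoothness is $d+d|1/p-1/2|$ for both symbol and phase, whereas the results based on the Sj\"ostrand class require $2d$ and $2d+2$ derivatives respectively.
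\end{abstract}

\title[Optimal regularity for Fourier integral operators]{Optimal Regularity for Fourier Integral Operators on Modulation Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The propagators of Schr\"odinger equations with Hamiltonians of quadratic growth are described by Fourier integral operators (FIOs) of the form
\[
Tf(x)=T_{\Phi,\sigma}f(x)=\int_{\rd}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta ,
\]
whose $L^2$ theory goes back to Asada and Fujiwara \cite{AF}. In this paper the symbol $\sigma$ is a bounded function. We call the phase $\Phi$ \emph{admissible} if it is real, of class $C^2$, and
\[
|\partial^\gamma\Phi|\leq C\quad(|\gamma|=2),\qquad |\det\partial^2_{x,\eta}\Phi|\geq\delta>0\qquad\text{on }\rdd .
\]
It is \emph{tame} if, in addition, it is smooth and all its derivatives of order at least two are bounded. An admissible phase generates a bilipschitz canonical transformation $\chi$ through
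\[
\chi(\nabla_\eta\Phi(x,\eta),\eta)=(x,\nabla_x\Phi(x,\eta)).
\]

Let $g_{m,n}(x)=e^{2\pi inx}g(x-m)$, $(m,n)\in\Lambda=\alpha\zd\times\beta\zd$, be a Parseval Gabor frame with $g\in\cS(\rd)$. Cordero, Nicola and Rodino \cite{CNR} proved that, for a tame phase and a symbol with $2N$ bounded derivatives,
\begin{equation}\label{old}
|\la Tg_{m,n},g_{k,l}\ra|\lesssim\la\chi(m,n)-(k,l)\ra^{-2N}.
\end{equation}
For $2N>2d$ they deduced that $T$ is bounded on the modulation space $M^{p,q}$, provided that
\begin{equation}\tag{H}\label{H}
p=q\qquad\text{or}\qquad\sup_{x,x',\eta}|\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x',\eta)|<\infty .
\end{equation}
They also showed that \eqref{H} cannot be omitted, even for quadratic phases and $\sigma\equiv1$.

Boundedness persists for symbols in the Sj\"ostrand class $M^{\infty,1}$; see \cite{CNR} for $p=q$, \cite{CN} for $p\neq q$, and \cite{CTW} for symbols in other modulation spaces. Phases with second derivatives in $M^{\infty,1}$, or in subspaces of it, were treated by Boulkhemair \cite{B97}, by Toft, Concetti and Garello \cite{TCG}, and by Guo and Zhao \cite{GZ}. Now $M^{\infty,1}(\rdd)$ contains the Besov space $B^s_{\infty,r}$ only if $s\geq2d$ \cite{ST}. In terms of classical smoothness, these results therefore ask for $2d$ derivatives of the symbol and $2d+2$ derivatives of the phase, whatever $p$ and $q$ are. Nor can \eqref{old} be combined with Schur's test to do better, since its right-hand side is not summable for $2N\leq2d$.

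Our aim is to find the exact regularity required. The first step is to observe that \eqref{old} can be square-summed over half of the indices at no cost. Let $H^s_\ul$ be the uniformly local Sobolev space on $\rdd$, and write $\Phi''\in X$ if all second derivatives of $\Phi$ belong to $X$.

\begin{mainthm}\label{T1}
Let $s>0$, let $\Phi$ be admissible with $\Phi''\in H^{s-2}_\ul$, and let $\sigma\in L^\infty$. Then
\begin{equation}\label{new}
\sup_{(k,n)\in\Lambda}\ \sum_{(m,l)\in\Lambda}|\la Tg_{m,n},g_{k,l}\ra|^2\,\la\chi(m,n)-(k,l)\ra^{2s}<\infty
\end{equation}
if and only if $\sigma\in H^s_\ul$. The hypothesis on the phase is necessary: if $\Phi$ is admissible and \eqref{new} holds for $\sigma\equiv1$, then $\Phi''\in H^{s-2}_\ul$.
\end{mainthm}

Taking $s=2N$ and keeping one term of the sum, we recover \eqref{old}, now with only $2N$ derivatives of the phase.

To state the main result, define for $1\leq p,q\leq\infty$
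\[
s_{p,q}=\frac d{\min\{2,p\}}+\frac d{\min\{2,p',q'\}}
\]
and
\[
r_{p,q}=\begin{cases}
q'&\text{if }q>\max\{2,p\},\\
\min\{p,p'\}&\text{if }1<q\leq\max\{2,p\}\text{ and }p\neq2,\\
1&\text{if }q=1,\text{ or if }q\leq p=2.
\end{cases}
\]
We say that $T$ is \emph{bounded on} $M^{p,q}$ if $\|Tf\|_{M^{p,q}}\lesssim\|f\|_{M^{p,q}}$ for $f\in\cS(\rd)$. We write $C^N_b$ for the space of functions on $\rdd$ with bounded continuous derivatives up to order $N$.

\begin{mainthm}\label{T2}
Let $1\leq p,q\leq\infty$ and let $\Phi$ be an admissible phase satisfying \eqref{H}.

{\rm(a)} Let $s>0$, $1\leq r\leq\infty$ and $\Phi''\in B^{s-2}_{\infty,r}$. Then $T_{\Phi,\sigma}$ is bounded on $M^{p,q}$ for every $\sigma\in B^s_{\infty,r}$ if and only if
\begin{equation}\label{cond}
s>s_{p,q},\qquad\text{or}\qquad s=s_{p,q}\ \text{ and }\ r\leq r_{p,q}.
\end{equation}

{\rm(b)} Let $N\geq1$ be an integer, and let $\partial^\gamma\Phi$ be bounded and continuous for $2\leq|\gamma|\leq N$. Then $T_{\Phi,\sigma}$ is bounded on $M^{p,q}$ for every $\sigma\in C^N_b$ if and only if $N>s_{p,q}$.
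\end{mainthm}

The same indices are critical for the phase, even when the symbol is constant.

\begin{mainthm}\label{T3}
Let $\Phi$ be a tame phase satisfying \eqref{H}. Let $X=B^s_{\infty,r}$, where $s>0$, $1\leq r\leq\infty$ and \eqref{cond} fails, or let $X=C^N_b$ with $1\leq N\leq s_{p,q}$. Then there are real functions $\varphi\in X$ of arbitrarily small norm such that $T_{\Phi+\varphi,1}$ is unbounded on $M^{p,q}$. If $X\subset C^2_b$, the phase $\Phi+\varphi$ can be taken to be admissible and to satisfy \eqref{H}.
\end{mainthm}

Some values of the indices are listed below.
\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
space&$s_{p,q}$&$r_{p,q}$\\ \hline
$M^{2,q}$, $q\leq2$&$d$&$1$\\ \hline
$M^p$, $p\neq2$&$d+d\,|1/p-1/2|$&$\min\{p,p'\}$\\ \hline
$M^1$, $M^\infty$, $M^{\infty,1}$&$3d/2$&$1$\\ \hline
$M^{1,\infty}$&$2d$&$1$\\ \hline
\end{tabular}
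\end{center}
\medskip
Thus the threshold $2d$ of \cite{CNR} is optimal for exactly one space, $M^{1,\infty}$. Notice also that $r_{p,p}\to2$ as $p\to2$, whereas $r_{2,2}=1$. In particular, the endpoint result on $M^p$ is stronger than what interpolation between $M^1$, $L^2$ and $M^\infty$ would give. The Sj\"ostrand class is not contained in any of our classes, so Theorem \ref{T2} does not include the results on $M^{\infty,1}$ quoted above.

For pseudodifferential operators on $L^2$, that is, for $\Phi=x\eta$ and $p=q=2$, the critical smoothness $d/2+d/2$ is classical. We refer to Cordes \cite{Co} and Coifman and Meyer \cite{CM}, and to Sugimoto \cite{Su} and Boulkhemair \cite{B95} for the endpoint Besov classes. The $L^2$ boundedness of FIOs under finitely many conditions on the derivatives was studied in \cite{RS}. Theorem \ref{T1} rests on a formula from \cite[Section 6]{CNR}, and follows the pattern of the characterizations of symbol classes by Gabor matrices in \cite{G06,CGNR,CNT}. For pseudodifferential operators with symbols in weighted Wiener amalgam spaces, a scale which includes $H^s_\ul$, boundedness on modulation spaces was reduced to inequalities for sequences in \cite{GCFZ}. We too pass through such an inequality. The main work lies in summing its dyadic scales at the critical smoothness.

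Section 2 collects the background, and Section 3 contains the proof of Theorem \ref{T1}. In Section 4 we prove the inequality which replaces Schur's test. Section 5 gives the sufficiency part of Theorem \ref{T2}, in a weighted form. The necessity part and Theorem \ref{T3} are proved in Section 6.

\medskip
\textbf{Notation.} We use $\hat f(\eta)=\cF f(\eta)=\int f(x)e^{-2\pi ix\eta}dx$ and $\la x\ra=(1+|x|^2)^{1/2}$. The brackets $\la\cdot,\cdot\ra$ denote the inner product of functions or of sequences, and $p'$ is the exponent conjugate to $p$. For a double sequence, $\|a\|_{p,q}$ is the $\ell^q$ norm of $n\mapsto\|a(\cdot,n)\|_p$, and $\ell^{p,q}$ is the corresponding space. We write $A\lesssim B$ for an inequality up to a constant factor, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\section{Time-Frequency and Dyadic Tools}

\subsection{Modulation spaces and Gabor frames}
We use the following facts from \cite[Chapters 11--12]{book}. Parseval Gabor frames with Schwartz windows exist. For any such frame and any polynomially moderate weight $\mu$, the modulation space $M^{p,q}_\mu$ is described by
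\[
\|f\|_{M^{p,q}_\mu}\asymp\big\|\big(\mu(m,n)\la f,g_{m,n}\ra\big)_{(m,n)\in\Lambda}\big\|_{p,q}.
\]
We omit $\mu$ when $\mu\equiv1$, and write $M^p=M^{p,p}$. The expansion $f=\sum\la f,g_{m,n}\ra g_{m,n}$ converges unconditionally, in $M^1$ if $f\in\cS$ and weak$^*$ if $f\in L^\infty\subset M^\infty$. For an arbitrary Schwartz window and an arbitrary lattice $\alpha\zd\times\beta\zd$,
\begin{equation}\label{synth}
\Big\|\sum c(m,n)g_{m,n}\Big\|_{M^{p,q}_\mu}\lesssim\|\mu c\|_{p,q}.
\end{equation}
Finally, $|\la f,h\ra|\lesssim\|f\|_{M^{p,q}}\|h\|_{M^{p',q'}}$.

\subsection{Besov and uniformly local Sobolev spaces}\label{spaces}
Let $(\Delta_i)_{i\geq0}$ be a Littlewood--Paley decomposition on $\rdd$, where $\Delta_i$ localizes to $|\zeta|\leq2^{i+1}$, and also to $|\zeta|\geq2^{i-1}$ if $i\geq1$. Fix $0\neq\psi_*\in C_c^\infty(\rdd)$ and set
\[
\|u\|_{B^s_{\infty,r}}=\big\|(2^{is}\|\Delta_iu\|_\infty)_i\big\|_r,\qquad
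\|u\|_{H^s_\ul}=\sup_z\|\psi_*\,u(z+\cdot)\|_{H^s}.
\]
A partition of unity shows that
\begin{equation}\label{ul}
\|\Psi\,u(z+\cdot)\|_{H^s}\lesssim\|u\|_{H^s_\ul},
\end{equation}
uniformly for $z\in\rdd$ and $\Psi$ in a bounded subset of $\cS$.

Let $s>0$, and let $X^s$ stand for either $B^s_{\infty,r}$ or $H^s_\ul$. By elliptic regularity, a bounded function $u$ belongs to $X^s$ if and only if $u''\in X^{s-2}$. Moreover, $X^s\cap L^\infty$ is an algebra. If $u\in X^s\cap L^\infty$ is real and $F$ is smooth with $F(0)=0$, then
\begin{equation}\label{comp}
\|F(u)\|_{X^s}\leq C\|u\|_{X^s},
\end{equation}
where $C$ depends only on $F$, the indices and a bound for $\|u\|_\infty$. These two statements are proved for all Besov spaces of positive smoothness in \cite[Section 2.8]{BCD}. They pass from $H^s=B^s_{2,2}$ to $H^s_\ul$ by localization.

\subsection{Dyadic averages}
For $j\geq0$, let $\cD_j$ be the partition of $\zd$ into the cubes $2^jk+\{0,\dots,2^j-1\}^d$, $k\in\zd$. Each of them has $L_j=2^{jd}$ points, and $I_j(k)$ denotes the one containing $k$. Let $E_j$ be the operator of averaging over the cubes of $\cD_j$. For double sequences, $E_j^{(1)}$ and $E_j^{(2)}$ denote its action on the first and on the second variable.

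The maximal operator $\mathcal Mw=\sup_jE_j|w|$ is bounded on $\ell^t$ for $1<t\leq\infty$. By orthogonality and interpolation,
\begin{equation}\label{cotype}
\sum_j\|E_jw-E_{j+1}w\|_t^t\lesssim\|w\|_t^t,\qquad2\leq t<\infty .
\end{equation}
We also need the Fefferman--Stein and Burkholder inequalities for $\ell^p$-valued martingales \cite[Chapters 3--4]{HNVW}. For $1<p,q<\infty$ they read
\begin{align}
\big\|\sup_jE_j^{(2)}|w|\big\|_{p,q}&\lesssim\|w\|_{p,q},\label{FS}\\
\Big\|\Big(\sum_j|E_j^{(2)}w-E_{j+1}^{(2)}w|^2\Big)^{1/2}\Big\|_{p,q}&\lesssim\|w\|_{p,q}.\label{Bu}
\end{align}

\section{Almost diagonalization of rough FIOs}

It is convenient to regroup the indices of the Gabor matrix. For $(m,n),(k,l)\in\Lambda$ we write
\[
z=(k,n),\qquad\nu=(l,m),\qquad T_{z,\nu}=\la Tg_{m,n},g_{k,l}\ra .
\]

\begin{lemma}\label{phase}
Let $\Phi$ be admissible.

{\rm(i)} The maps $x\mapsto\nabla_\eta\Phi(x,\eta)$ and $\eta\mapsto\nabla_x\Phi(x,\eta)$ are bilipschitz bijections of $\rd$, uniformly in the other variable. The map $\chi$ is bilipschitz, and
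\begin{equation}\label{dist}
|\chi(m,n)-(k,l)|\asymp|\nu-\nabla\Phi(z)|.
\end{equation}

{\rm(ii)} We can write $\Phi=\Phi_0+\Phi_1$, where $\Phi_0$ is real and smooth, its derivatives of order at least two are bounded, and $\Phi_1\in C^2_b$. For $s>0$ we have $\Phi''\in X^{s-2}$ if and only if $\Phi_1\in X^s$.
\end{lemma}

\begin{proof}
(i) The two maps have bounded Jacobian matrices with bounded inverses, so Hadamard's global inversion theorem gives the first claim. It follows that $\chi$ is a composition of two bilipschitz maps. If $\chi(m,n)=(x,\xi)$, then
\[
|m-\nabla_\eta\Phi(k,n)|\asymp|x-k|,\qquad|\xi-\nabla_x\Phi(k,n)|\lesssim|x-k|,
\]
and \eqref{dist} follows.

(ii) Take $\Phi_0=\Phi*\varrho$, with $\varrho\in C_c^\infty$ real, even and of integral one. Then
\[
\Phi_1(z)=\int\varrho(w)\big[\Phi(z)-\nabla\Phi(z)w-\Phi(z-w)\big]\,dw
\]
is bounded. Its gradient is bounded because $\nabla\Phi$ is Lipschitz. All derivatives of $\Phi_0''=\Phi''*\varrho$ are bounded, and the remaining claims follow from $\Phi_1''=\Phi''-\Phi_0''$.
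\end{proof}

We now move the rough part of the phase into the symbol:
\begin{equation}\label{tau}
T_{\Phi,\sigma}=T_{\Phi_0,\tau},\qquad\tau=e^{2\pi i\Phi_1}\sigma .
\end{equation}
If $\Phi''\in X^{s-2}$, then $\sigma\mapsto\tau$ is a bijection of $X^s\cap L^\infty$, by Subsection \ref{spaces}. We shall not need $\Phi_0$ to be nondegenerate, but only that $\nabla\Phi_0-\nabla\Phi$ is bounded.

The functions
\[
\Psi_z(w)=e^{2\pi i[\Phi_0(z+w)-\Phi_0(z)-\nabla\Phi_0(z)w]}\,(\bar g\otimes\hat g)(w)
\]
form a bounded subset of $\cS(\rdd)$. Substituting $(x,\eta)=z+w$ in the integral which defines $T_{z,\nu}$, we obtain the formula of \cite[Section 6]{CNR}:
\begin{equation}\label{formula}
|T_{z,\nu}|=|\hat u_z(\nu-\nabla\Phi_0(z))|,\qquad u_z=\Psi_z\,\tau(z+\cdot).
\end{equation}
Hence, by the Sobolev embedding on a unit ball of $\rdd$,
\begin{equation}\label{sample}
|T_{z,\nu}|^2\lesssim\sum_{|\gamma|\leq d+1}\int_{|\zeta-\nu+\nabla\Phi_0(z)|\leq1}|\cF(w^\gamma u_z)(\zeta)|^2\,d\zeta .
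\end{equation}
For fixed $z$, these balls have bounded overlap.

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{phase}, \eqref{new} is equivalent to
\begin{equation}\label{new2}
\sup_z\sum_\nu|T_{z,\nu}|^2\la\nu-\nabla\Phi_0(z)\ra^{2s}<\infty .
\end{equation}
We claim that, for any admissible phase, \eqref{new2} holds if and only if $\tau\in H^s_\ul$. This gives the first assertion.

If $\tau\in H^s_\ul$, then by \eqref{sample} and \eqref{ul} the sum in \eqref{new2} is
\[
\lesssim\sum_{|\gamma|\leq d+1}\|w^\gamma\Psi_z\,\tau(z+\cdot)\|_{H^s}^2\lesssim\|\tau\|_{H^s_\ul}^2 .
\]

Conversely, assume \eqref{new2}. Up to unimodular factors, the functions $g_{k,l}\otimes\overline{\widehat{g_{m,n}}}$ form a Parseval Gabor frame on $\rdd$. The coefficients of $e^{2\pi i\Phi_0}\tau$ in this frame are the numbers $T_{z,\nu}$. Multiplying the frame expansion by $e^{-2\pi i\Phi_0}$, we get, in the sense of distributions,
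\[
\tau(w)=\sum_z\overline{\Psi_z(w-z)}\,\Theta_z(w),\qquad
\Theta_z(w)=\sum_\nu t_{z,\nu}\,e^{2\pi i(\nu-\nabla\Phi_0(z))w},
\]
where $|t_{z,\nu}|=|T_{z,\nu}|$. For every $z_0$, the Cauchy--Schwarz inequality gives
\[
|\cF(\psi_*\Theta_z(z_0+\cdot))(\zeta)|^2\lesssim\sum_\nu|t_{z,\nu}|^2\,|\hat\psi_*(\zeta-\nu+\nabla\Phi_0(z))| .
\]
Integrating against $\la\zeta\ra^{2s}$, we see that the functions $\Theta_z$ are bounded in $H^s_\ul$. The functions $\la z-z_0\ra^{2d+1}\psi_*\overline{\Psi_z}(\cdot+z_0-z)$ are bounded in $\cS$. Therefore \eqref{ul} yields
\[
\|\psi_*\,\tau(z_0+\cdot)\|_{H^s}\lesssim\sum_z\la z-z_0\ra^{-2d-1}\lesssim1,
\]
and the claim is proved.

Finally, if \eqref{new} holds for $\sigma\equiv1$, then $e^{2\pi i\Phi_1}\in H^s_\ul$. Since $\Phi_1$ is Lipschitz, on a ball of fixed radius around any point $z_0$ we have
\[
2\pi(\Phi_1-\Phi_1(z_0))=\arcsin\operatorname{Im}e^{2\pi i(\Phi_1-\Phi_1(z_0))},
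\]
with the argument of the arcsine in $[-1/2,1/2]$. By \eqref{comp} we get $\Phi_1\in H^s_\ul$, that is, $\Phi''\in H^{s-2}_\ul$.
\end{proof}

For the endpoint results we need a version of \eqref{new} which keeps track of each of the shells
\[
\Omega_j(z)=\{\nu:\ 2^j\leq\la\nu-\nabla\Phi(z)\ra<2^{j+1}\},\qquad j\geq0 .
\]

\begin{theorem}\label{shell}
Let $s>0$ and $1\leq r\leq\infty$. Let $\Phi$ be admissible, $\Phi''\in B^{s-2}_{\infty,r}$ and $\sigma\in B^s_{\infty,r}$. Then there is $c\in\ell^r$ such that
\[
\sup_z\Big(\sum_{\nu\in\Omega_j(z)}|T_{z,\nu}|^2\Big)^{1/2}\leq c_j2^{-js},\qquad j\geq0 .
\]
\end{theorem}

\begin{proof}
We have $\tau\in B^s_{\infty,r}$. By \eqref{sample} and Plancherel's theorem the left-hand side is $\lesssim\|\tau\|_\infty$, so we may suppose that $j$ is large. By \eqref{sample} again, it then suffices to estimate the $L^2$ norm of $\cF(\Psi\,\tau(z+\cdot))$ on $|\zeta|>2^{j-1}$, for $\Psi$ in a bounded subset of $\cS$.

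Split $\tau=\tau_1+\tau_2$, with $\tau_1=\sum_{i\leq j-3}\Delta_i\tau$. The contribution of $\tau_2$ is
\[
\lesssim\|\tau_2\|_\infty\leq2^{-js}\sum_{i\geq j-2}2^{(j-i)s}\,2^{is}\|\Delta_i\tau\|_\infty ,
\]
which has the required form by Young's inequality. The function $\tau_1$ is bounded uniformly in $j$, and its spectrum lies in $|\zeta|\leq2^{j-2}$. In its contribution we may therefore replace $\Psi$ by $\cF^{-1}(\one_{|\zeta|>2^{j-2}}\hat\Psi)$, whose $L^2$ norm is $O(2^{-j(s+1)})$.
\end{proof}

\section{A dyadic substitute for Schur's test}

For $1\leq t\leq u\leq2$ and a nonnegative sequence $x$ on $\zd$, set
\[
S_j^{t,u}x(k)=L_j^{-1/t}\|x\|_{\ell^u(I_j(k))}.
\]
Since $S_j^{t,u}x\leq(E_jx^t)^{1/t}$, we have $\|S_j^{t,u}x\|_t\leq\|x\|_t$.

Given $p$ and $q$, put
\[
\rho=\min\{2,p\},\qquad\kappa=\min\{2,p',q'\},
\]
so that $2^{js_{p,q}}=L_j^{1/\rho+1/\kappa}$. For nonnegative sequences $a,b$ on $\zd\times\zd$ we define
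\[
F_j(k,n)=L_j^{-1/\rho}\|a(\cdot,n)\|_{\ell^2(I_j(k))},\qquad
G_j(k,n)=L_j^{-1/\kappa}\|b(k,\cdot)\|_{\ell^2(I_j(n))},
\]
and $\cB_j(a,b)=\la F_j,G_j\ra$. This quantity will control the contribution of the $j$-th shell.

\begin{proposition}\label{dyadic}
Let $1\leq p,q\leq\infty$ and $r=r_{p,q}$. Then
\[
\big\|(\cB_j(a,b))_{j\geq0}\big\|_{r'}\lesssim\|a\|_{p,q}\|b\|_{p',q'} .
\]
\end{proposition}

A bound which is uniform in $j$ is easy to obtain. The summability in $j$ comes from the next lemma. Its proof borrows the splitting of a tree into heavy and light vertices from the theory of data structures \cite{SlT}.

\begin{lemma}\label{heavy}
Let $1<t<u\leq2$, $\theta=2^{-d/t'}$, $0\leq x\in\ell^t$ and $S_j=S_j^{t,u}x$. There are sequences $S_j^\flat\geq0$, constant on the cubes of $\cD_j$, with the following properties.

{\rm(i)} For every $J\geq0$ and $I_0\in\cD_J$,
\[
\sum_{j\leq J}\sum_{k\in I_0}S_j^\flat(k)^t\lesssim\sum_{k\in I_0}x(k)^t .
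\]
In particular, $\sum_j\|S_j^\flat\|_t^t\lesssim\|x\|_t^t$.

{\rm(ii)} If $w_j\geq0$ is constant on the cubes of $\cD_j$ and $\sup_j\|w_j\|_{t'}<\infty$, then
\[
\la S_j,w_j\ra\leq\sum_{i\geq j}\theta^{i-j}\big(\la S_i^\flat,w_i\ra+\la S_i,|w_i-w_{i+1}|\ra\big).
\]

{\rm(iii)} For every $w\geq0$ we have $\|(\la S_j,w\ra)_j\|_{t'}\lesssim\|x\|_t\|w\|_{t'}$.

\noindent The constants depend only on $d$, $t$ and $u$.
\end{lemma}

\begin{proof}
Write $x_I=\|x\|_{\ell^u(I)}$. Among the $2^d$ children of each cube $P\in\cD_{j+1}$, choose one, $H$, for which $x_H$ is largest. Call it heavy, and call the others light. Let $S_j^\flat$ equal $S_j$ on the light cubes of $\cD_j$ and vanish on the heavy ones.

(i) If $x_H>0$, the concavity of $y\mapsto y^{t/u}$ gives
\[
x_P^t\leq x_H^t+\frac tu\,x_H^{t-u}\sum_{I\text{ light}}x_I^u\leq x_H^t+\frac tu\sum_{I\text{ light}}x_I^t ,
\]
where $I$ runs over children of $P$. Hence
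\[
\Big(1-\frac tu\Big)\sum_{I\text{ light}}x_I^t\leq\sum_Ix_I^t-x_P^t ,
\]
and this is trivially true if $x_H=0$. When we sum over all $P\subseteq I_0$, the right-hand side telescopes to $\sum_{k\in I_0}x(k)^t-x_{I_0}^t$. Since $\sum_{k\in I}S_j(k)^t=x_I^t$ for $I\in\cD_j$, this proves (i).

(ii) The mean of $S_j-S_j^\flat$ on $P\in\cD_{j+1}$ is
\[
2^{-d}L_j^{-1/t}x_H\leq\theta L_{j+1}^{-1/t}x_P .
\]
Thus $\la S_j-S_j^\flat,w_{j+1}\ra\leq\theta\la S_{j+1},w_{j+1}\ra$, and
\[
\la S_j,w_j\ra\leq\la S_j^\flat,w_j\ra+\la S_j,|w_j-w_{j+1}|\ra+\theta\la S_{j+1},w_{j+1}\ra .
\]
We iterate this inequality, using that $\theta<1$ and that the numbers $\la S_i,w_i\ra$ are bounded.

(iii) Apply (ii) to $w_j=E_jw$, noting that $\la S_j,w\ra=\la S_j,w_j\ra$. The expression in parentheses is at most
\[
\|S_i^\flat\|_t\|w\|_{t'}+\|x\|_t\|E_iw-E_{i+1}w\|_{t'} .
\]
By (i), \eqref{cotype} and $t<2<t'$, its $\ell^{t'}$ norm in $i$ is $\lesssim\|x\|_t\|w\|_{t'}$. We conclude by Young's inequality.
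\end{proof}

\begin{proof}[Proof of Proposition \ref{dyadic}]
Assume that both norms on the right are finite. Put $a^*(n)=\|a(\cdot,n)\|_p$ and $b^*(n)=\|b(\cdot,n)\|_{p'}$. We have
\[
F_j\leq(E_j^{(1)}a^\rho)^{1/\rho},\qquad G_j\leq(E_j^{(2)}b^\kappa)^{1/\kappa}.
\]
Since $\rho\leq p$ and $\kappa\leq\min\{p',q'\}$, it follows that
\begin{equation}\label{single}
\|F_j(\cdot,n)\|_p\leq a^*(n),\qquad\|G_j\|_{p',q'}\leq\|b\|_{p',q'} .
\end{equation}
By H\"older's inequality, this proves the statement whenever $r=1$. Four cases remain.

\medskip
\emph{Case 1: $\max\{2,p\}<q<\infty$.} Here $r'=q$ and $\kappa=q'<u$, where $u=\min\{2,p'\}$. We bound the $\ell^2$ norm in $G_j$ by the $\ell^u$ norm and use Minkowski's inequality, to get
\[
\|G_j(\cdot,n)\|_{p'}\leq S_j^{q',u}b^*(n).
\]
By \eqref{single}, $\cB_j\leq\la S_j^{q',u}b^*,a^*\ra$, and Lemma \ref{heavy}(iii) applies with $t=q'$.

\medskip
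\emph{Case 2: $2<p<\infty$ and $1<q\leq p$.} Here $r'=p$, $\rho=2$ and $\kappa=p'$. Let $w=\sup_jF_j$. The boundedness of $\mathcal M$ on $\ell^{p/2}$ gives $\|w\|_{p,q}\lesssim\|a\|_{p,q}$.

For each $k$ we apply Lemma \ref{heavy} to $x=b(k,\cdot)$, with $t=p'$, $u=2$ and $w_j=E_j^{(2)}w(k,\cdot)$. Denote the resulting sequences by $G_j^\flat(k,\cdot)$, and put $D_i=E_i^{(2)}-E_{i+1}^{(2)}$. Summing over $k$ and using \eqref{single}, we obtain
\begin{equation}\label{case2}
\cB_j\leq\la G_j,w\ra\leq\sum_{i\geq j}\theta^{i-j}\big(\la G_i^\flat,w\ra+\|b\|_{p',q'}\|D_iw\|_{p,q}\big).
\end{equation}
Since $p\geq\max\{2,q\}$, Minkowski's inequality and \eqref{Bu} give
\begin{equation}\label{case2a}
\Big(\sum_i\|D_iw\|_{p,q}^p\Big)^{1/p}\leq\Big\|\Big(\sum_i|D_iw|^2\Big)^{1/2}\Big\|_{p,q}\lesssim\|w\|_{p,q}.
\end{equation}

For the other term we argue as in the Carleson embedding theorem. For $I\in\cD_i$ let $\gamma_I=\sum_k\sum_{n\in I}G_i^\flat(k,n)^{p'}$, and set
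\[
W(n)=\sum_{i,k}G_i^\flat(k,n)^{p'}=\sum_I\frac{\gamma_I}{|I|}\one_I(n).
\]
By Lemma \ref{heavy}(i), $\sum_{I\subseteq I_0}\gamma_I\lesssim\sum_{n\in I_0}b^*(n)^{p'}$ for every dyadic cube $I_0$. Let $y\geq0$ be finitely supported, with mean $\bar y_I$ on $I$. The maximal cubes with $\bar y_I>\lambda$ partition the set $\{\mathcal My>\lambda\}$, so
\[
\la W,y\ra=\int_0^\infty\sum_{I:\ \bar y_I>\lambda}\gamma_I\,d\lambda\lesssim\la(b^*)^{p'},\mathcal My\ra .
\]
As $1\leq q'/p'<\infty$, duality gives $\|W\|_{q'/p'}\lesssim\|b\|_{p',q'}^{p'}$. Therefore
\[
\Big(\sum_i\la G_i^\flat,w\ra^{p'}\Big)^{1/p'}\leq\Big\la\Big(\sum_i(G_i^\flat)^{p'}\Big)^{1/p'},w\Big\ra
\lesssim\|b\|_{p',q'}\|w\|_{p,q}.
\]
Since $\ell^{p'}\subset\ell^p$, we conclude from \eqref{case2}, \eqref{case2a} and Young's inequality.

\medskip
\emph{Case 3: $1<p<2$ and $1<q<2$.} Here $r'=p'$, $\rho=p$ and $\kappa=2$. Let $w=\sup_jG_j$. By \eqref{FS} with exponents $p'/2$ and $q'/2$, we have $\|w\|_{p',q'}\lesssim\|b\|_{p',q'}$. Applying Lemma \ref{heavy}(iii) for each $n$, with $t=p$ and $u=2$, we get
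\[
\|(\cB_j)_j\|_{p'}\lesssim\sum_na^*(n)\|w(\cdot,n)\|_{p'}\lesssim\|a\|_{p,q}\|b\|_{p',q'} .
\]

\medskip
\emph{Case 4: $1<p<2$ and $q=2$.} The exponents $r'$, $\rho$, $\kappa$ are as in Case 3, but \eqref{FS} is no longer available. We replace it by a change of measure. After increasing $b$ slightly and normalizing, we may assume that $\lambda(n)=b^*(n)^2$ is positive for all $n$ and that $\sum_n\lambda(n)=1$.

Equip $\zd\times\zd$ with the measure which gives mass $\lambda(n)$ to $(k,n)$, and denote integration with respect to it by $\int$. Let $y(k,n)=b(k,n)^2/\lambda(n)$. Let $y_j$ be obtained by averaging $y$, with respect to this measure, over the sets $I\times I'$ with $I,I'\in\cD_j$. Put
\[
w_j=y_j^{1/2},\qquad\omega_j=(E_j\lambda)^{1/2},\qquad\delta_j(n)=\|w_j(\cdot,n)-w_{j+1}(\cdot,n)\|_{p'} .
\]
Since $\|y(\cdot,n)\|_{p'/2}=1$ for every $n$, Minkowski's inequality gives $\|w_j(\cdot,n)\|_{p'}\leq1$. On $I\times I'$, the product $\omega_j(n)^2w_j(k,n)^2$ is the ordinary mean of $b^2$. Hence $E_j^{(1)}G_j(k,n)\leq\omega_j(n)w_j(k,n)$.

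We apply Lemma \ref{heavy} to $x=a(\cdot,n)$, with $t=p$ and $u=2$, and denote the resulting sequences by $F_j^\flat(\cdot,n)$. Then
\begin{align*}
\cB_j&\leq\sum_n\omega_j(n)\la F_j(\cdot,n),w_j(\cdot,n)\ra\\
&\leq\sum_{i\geq j}\theta^{i-j}\sum_n\omega_j(n)\big(\|F_i^\flat(\cdot,n)\|_p+a^*(n)\delta_i(n)\big).
\end{align*}
We have $\|\omega_j\|_2=1$. For $i\geq j$ the sequence $\delta_i$ is constant on the cubes of $\cD_j$, so
\[
\|\omega_j\delta_i\|_2=\|\delta_i\|_{L^2(\lambda)}\leq\|\delta_i\|_{L^{p'}(\lambda)} .
\]
Consequently,
\begin{equation}\label{case4}
\cB_j\leq\sum_{i\geq j}\theta^{i-j}\big(\|F_i^\flat\|_{p,2}+\|a\|_{p,2}\|\delta_i\|_{L^{p'}(\lambda)}\big).
\end{equation}
By Lemma \ref{heavy}(i) and $\ell^p\subset\ell^2$, we have $\sum_i\|F_i^\flat\|_{p,2}^2\lesssim\|a\|_{p,2}^2$.

To estimate $\delta_i$, let $v=p'/2>1$ and observe that
\[
|\sqrt A-\sqrt B|^{2v}\lesssim A^v-B^v-vB^{v-1}(A-B),\qquad A,B\geq0 .
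\]
Indeed, by homogeneity we may take $A+B=1$. The left-hand side is then at most $(A-B)^2$, while the right-hand side is $\gtrsim(A-B)^2$. We take $A=y_i$, $B=y_{i+1}$ and integrate. The linear term has integral zero, so that
\[
\sum_i\|\delta_i\|_{L^{p'}(\lambda)}^{p'}\lesssim\sum_i\Big(\int y_i^v-\int y_{i+1}^v\Big)\leq\int y^v=1 .
\]
Since $\ell^2\subset\ell^{p'}$, the conclusion follows from \eqref{case4} and Young's inequality.
\end{proof}

\section{Continuity of rough FIOs on $M^{p,q}$}

The geometry of the phase enters through the following lemma, which is the only place where we need \eqref{H} in the proof of Theorem \ref{T2}.

\begin{lemma}\label{relabel}
Let $\Phi$ be admissible and satisfy \eqref{H}, and let $C_0>0$. On any lattice $\alpha\zd\times\beta\zd$, the operators
\[
Uc(k,n)=\sum_{|m-\nabla_\eta\Phi(k,n)|\leq C_0}c(m,n),\qquad
Vc(k,n)=\sum_{|l-\nabla_x\Phi(k,n)|\leq C_0}c(k,l),
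\]
and their transposes, are bounded on $\ell^{p,q}$ and on $\ell^{p',q'}$.
\end{lemma}

\begin{proof}
For fixed $n$, the operator $U$ is given by a matrix of zeros and ones. By Lemma \ref{phase}(i), the number of ones in each row and column is uniformly bounded. This settles the case of $U$. The same description holds for $V$ when $k$ is fixed, and this suffices if $p=q$. Otherwise, by \eqref{H}, the matrix of $V$ is dominated by the indicator of $|l-\nabla_x\Phi(0,n)|\leq C_1$, for some $C_1$. The latter matrix does not depend on $k$, and it has boundedly many ones in each row and column.
\end{proof}

\begin{proposition}\label{matrix}
Let $\Phi$ be admissible and satisfy \eqref{H}, and let $r=r_{p,q}$. Suppose that
\begin{equation}\label{hyp}
\sup_z\Big(\sum_{\nu\in\Omega_j(z)}|K_{z,\nu}|^2\Big)^{1/2}\leq c_j2^{-js_{p,q}},\qquad j\geq0 .
\end{equation}
Then the operator $Ka(k,l)=\sum_{m,n}K_{(k,n),(l,m)}a(m,n)$ has norm $\lesssim\|c\|_r$ on $\ell^{p,q}(\Lambda)$.
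\end{proposition}

\begin{proof}
Let $a,b\geq0$. By the Cauchy--Schwarz inequality on each shell,
\begin{equation}\label{CS}
\sum_{z,\nu}|K_{z,\nu}|\,a(m,n)\,b(k,l)\leq\sum_jc_j2^{-js_{p,q}}\la A_j,B_j\ra,
\end{equation}
where
\begin{align*}
A_j(k,n)^2&=\sum_{|m-\nabla_\eta\Phi(k,n)|\leq2^{j+1}}a(m,n)^2,\\
B_j(k,n)^2&=\sum_{|l-\nabla_x\Phi(k,n)|\leq2^{j+1}}b(k,l)^2 .
\end{align*}
Consider an index $m$ in the first sum, and let $k'$ be a lattice point nearest to the solution $x$ of $\nabla_\eta\Phi(x,n)=m$. Then $|k'-k|\lesssim2^j$, and $a(m,n)$ is one of the terms of $Ua(k',n)$ if $C_0$ is large enough. The second sum is related to $Vb$ in the same way. We now identify $\Lambda$ with $\zdd$ by scaling. For a fixed $j_0\geq2$ and $i=j+j_0$, we obtain
\[
A_j(k,n)^2\leq\sum_{|k'-k|_\infty\leq2^{i-2}}Ua(k',n)^2,\qquad
B_j(k,n)^2\leq\sum_{|n'-n|_\infty\leq2^{i-2}}Vb(k,n')^2 .
\]

To pass to dyadic cubes we use the standard averaging over translations. Fix $J$, and let $\omega=(\omega_1,\omega_2)$ be uniformly distributed in $\{0,\dots,2^{J+j_0}-1\}^{2d}$. Let $a_\omega$ and $b_\omega$ be the translates of $Ua$ and $Vb$ by $\omega$. For $j\leq J$, the two cubes of radius $2^{i-2}$ centered at $k+\omega_1$ and $n+\omega_2$ are contained in $I_i(k+\omega_1)$ and $I_i(n+\omega_2)$, respectively, with probability $4^{-d}$. Hence
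\[
\la A_j,B_j\ra\leq4^d\,2^{is_{p,q}}\,\mathbb E\,\cB_i(a_\omega,b_\omega).
\]
By H\"older's inequality, Proposition \ref{dyadic} and Lemma \ref{relabel}, the terms with $j\leq J$ in \eqref{CS} add up to
\[
\lesssim\mathbb E\sum_jc_j\cB_{j+j_0}(a_\omega,b_\omega)\lesssim\|c\|_r\|a\|_{p,q}\|b\|_{p',q'} .
\]
It remains to let $J\to\infty$.
\end{proof}

The next result is the counterpart of the weighted theorem in \cite[Section 4]{CNR}, which assumes a tame phase and $s-t>2d$.

\begin{theorem}\label{cont}
Let $1\leq p,q,r\leq\infty$ and $t\geq0$. Let $\mu>0$ be a continuous weight with $\mu(z+w)\lesssim\la w\ra^t\mu(z)$. Let $\Phi$ be an admissible phase satisfying \eqref{H}, and let $\Phi''\in B^{s-2}_{\infty,r}$ and $\sigma\in B^s_{\infty,r}$. If \eqref{cond} holds with $s-t$ in place of $s$, then
\[
\|Tf\|_{M^{p,q}_\mu}\lesssim\|f\|_{M^{p,q}_{\mu\circ\chi}},\qquad f\in\cS(\rd),
\]
and $T$ extends to a bounded operator between the closures of $\cS(\rd)$ in these spaces.
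\end{theorem}

\begin{proof}
The weight $\mu\circ\chi$ is moderate because $\chi$ is Lipschitz. Since $\|Tf\|_\infty\leq\|\sigma\|_\infty\|\hat f\|_1$, we may apply $T$ term by term to the Gabor expansion of $f\in\cS$. The estimate thus reduces to the boundedness on $\ell^{p,q}$ of the matrix
\[
K_{z,\nu}=T_{z,\nu}\,\frac{\mu(k,l)}{\mu(\chi(m,n))}.
\]
By \eqref{dist}, the quotient is $\lesssim2^{jt}$ for $\nu\in\Omega_j(z)$. Theorem \ref{shell} and the assumption on $s-t$ then give \eqref{hyp} with $c\in\ell^{r_{p,q}}$, and Proposition \ref{matrix} applies.

Since $r_{p,q}<\infty$, the same proposition shows that $K$ is the limit in norm of its truncations to the shells $j\leq J$. These preserve finitely supported sequences, so $K$ preserves the closure of such sequences in $\ell^{p,q}$. By \eqref{synth}, $Tf$ belongs to the closure of $\cS$ in $M^{p,q}_\mu$.
\end{proof}

With $\mu\equiv1$ and $t=0$, this proves the sufficiency in Theorem \ref{T2}(a). In part (b), the condition $N>s_{p,q}$ forces $N\geq2$. Sufficiency then follows from the inclusions $C^N_b\subset B^N_{\infty,\infty}$ and $C^{N-2}_b\subset B^{N-2}_{\infty,\infty}$.

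\section{Sharpness of the regularity assumptions}

In this section $\Phi$ is an admissible phase satisfying \eqref{H}, $\Phi_0$ is as in Lemma \ref{phase}, and $s_0=s_{p,q}$. We first show that the quantities $F_jG_j$ of Section 4 are attained, up to a constant, by suitable symbols.

\begin{proposition}\label{test}
Let $a,b\geq0$ be finitely supported on $\zdd$, and let $Z_1,\dots,Z_J$ be finite subsets of $\zdd$. There exist $f,h\in\cS(\rd)$ and $\sigma_1,\dots,\sigma_J\in C_c^\infty(\rdd)$ such that
\begin{gather}
\|f\|_{M^{p,q}}\lesssim\|a\|_{p,q},\qquad\|h\|_{M^{p',q'}}\lesssim\|b\|_{p',q'},\label{fh}\\
\operatorname{supp}\sigma_j\subset Z_j+(-\tfrac12,\tfrac12)^{2d},\qquad\|\partial^\gamma\sigma_j\|_\infty\leq C_\gamma2^{j|\gamma|}\quad\text{for all }\gamma,\label{sj}
\end{gather}
and such that $\sigma=\sum_j2^{-js_0}\sigma_j$ satisfies
\begin{equation}\label{lower}
\la T_{\Phi_0,\sigma}f,h\ra\gtrsim\Sigma:=\sum_{j=1}^J\sum_{z\in Z_j}F_j(z)G_j(z).
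\end{equation}
The constants do not depend on $a$, $b$, $J$ or the sets $Z_j$.
\end{proposition}

\begin{proof}
For $z=(k,n)\in\zdd$, let $(l(z),m(z))$ be a point of $\zdd$ nearest to $\nabla\Phi(z)$. Fix a real $\phi\in C_c^\infty((-\frac12,\frac12)^d)$ with $\int\phi^2=1$. Given independent random signs $\epsilon_z,\epsilon_z'$, define $f$ and $h$ by
\begin{align*}
\hat f(\eta)&=\sum_{z=(k,n)}\epsilon_z\,a(z)\,\phi(\eta-n)e^{-2\pi im(z)\eta},\\
\overline{h(x)}&=\sum_{z=(k,n)}\epsilon_z'\,b(z)\,\phi(x-k)e^{-2\pi il(z)x}.
\end{align*}
Both $f$ and $h$ are finite Gabor sums over $\zdd$. For a suitable $C_0$, their coefficients are dominated by $U^{\mathsf T}a$ and $V^{\mathsf T}b$ respectively. By \eqref{synth} and Lemma \ref{relabel}, \eqref{fh} holds for all choices of signs.

Take an even $\psi\in\cS(\rd)$ with $\hat\psi=1$ on a large ball centered at the origin, and let $\psi_j=L_j\psi(2^j\cdot)$. Put
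\[
P_z(\eta)=\phi(\eta-n)e^{2\pi im(z)\eta}\hat f(\eta),\qquad
H_z(x)=\phi(x-k)e^{2\pi il(z)x}\overline{h(x)} .
\]
By convolving $\psi_j$ with suitable functions of modulus one, we obtain $v_{j,z}$ and $u_{j,z}$ such that
\[
\int v_{j,z}P_z=\|\psi_j*P_z\|_1,\qquad\int u_{j,z}H_z=\|\psi_j*H_z\|_1 .
\]
Their derivatives of order $|\gamma|$ are $O(2^{j|\gamma|})$. Let $\sigma_j(x,\eta)$ be the function
\[
\sum_{z=(k,n)\in Z_j}e^{2\pi i[l(z)x+m(z)\eta-\Phi_0(x,\eta)]}\,\phi(x-k)\phi(\eta-n)\,u_{j,z}(x)v_{j,z}(\eta).
\]
The terms have disjoint supports. On each support, the derivatives of positive order of the exponent are bounded uniformly in $z$, because $(l(z),m(z))=\nabla\Phi_0(z)+O(1)$. This gives \eqref{sj}. By construction,
\begin{equation}\label{value}
\la T_{\Phi_0,\sigma}f,h\ra=\sum_j2^{-js_0}\sum_{z\in Z_j}\|\psi_j*P_z\|_1\|\psi_j*H_z\|_1 .
\end{equation}

Now $P_z=\sum_{k'}\epsilon_{(k',n)}a(k',n)\,e_{k'}$, where
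\[
e_{k'}(\eta)=\phi(\eta-n)^2e^{2\pi i\zeta_{k'}\eta},\qquad\zeta_{k'}=m(k,n)-m(k',n).
\]
If $k'\in I_j(k)$, then $|\zeta_{k'}|\lesssim2^j$. By the choice of $\psi$,
\[
\|\psi_j*e_{k'}\|_1\geq|\hat\psi(2^{-j}\zeta_{k'})\,\widehat{e_{k'}}(\zeta_{k'})|=1 .
\]
The inequalities of Khintchine and Minkowski give
\[
\mathbb E\|\psi_j*P_z\|_1\gtrsim\int\Big(\sum_{k'}a(k',n)^2|\psi_j*e_{k'}|^2\Big)^{1/2}\geq\|a(\cdot,n)\|_{\ell^2(I_j(k))}.
\]
In the same way, $\mathbb E\|\psi_j*H_z\|_1\gtrsim\|b(k,\cdot)\|_{\ell^2(I_j(n))}$. The two families of signs are independent, and $2^{-js_0}=L_j^{-1/\rho-1/\kappa}$. Hence the expectation of \eqref{value} is $\gtrsim\Sigma$, and \eqref{lower} holds for some choice of signs.
\end{proof}

\begin{lemma}\label{examples}
For every $J\geq1$ there are nonzero $a,b$ and sets $Z_j$ as in Proposition \ref{test} such that
\[
\Sigma\gtrsim J^{1/r_{p,q}}\|a\|_{p,q}\|b\|_{p',q'} .
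\]
There is also a choice with pairwise disjoint sets $Z_j$ for which $\Sigma\gtrsim J^{1/2}\|a\|_{p,q}\|b\|_{p',q'}$.
\end{lemma}

\begin{proof}
Let $Q_j=I_j(0)$ and $R_j=Q_j\setminus Q_{j-1}$, so that $L_j/2\leq|R_j|\leq L_j$. Put $Q=Q_J$ and $L=L_J$. All sums below run over $1\leq j\leq J$, and ``the ratio'' means $\Sigma/(\|a\|_{p,q}\|b\|_{p',q'})$.

\smallskip
(1) \emph{Let $q\geq\max\{2,p\}$}, so that $\kappa=q'$. Set $x_j=\one_Q$ if $p\geq2$, and $x_j=L_j^{1/p}\one_{Q\cap2^j\zd}$ if $p<2$. In both cases $\|x_j\|_p=L^{1/p}$ and $S_j^{\rho,2}x_j=1$ on $Q$. Take
\[
a=\sum_jL_j^{-1/q}x_j\otimes\one_{R_j},\qquad b=\one_{Q\times\{0\}},\qquad Z_j=Q\times R_j .
\]
Then $F_jG_j=L_j^{-1}$ on $Z_j$, so $\Sigma\geq JL/2$. Also $\|a\|_{p,q}\leq J^{1/q}L^{1/p}$ and $\|b\|_{p',q'}=L^{1/p'}$. The ratio is $\gtrsim J^{1/q'}$.

\smallskip
(2) \emph{Let $p,q\leq2$}, so that $\rho=p$ and $\kappa=2$. Take
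\[
Z_j=R_j\times Q,\qquad a=\one_{\{0\}\times Q},\qquad b=\sum_jL_j^{-1/p'}\one_{Z_j}.
\]
Again $F_jG_j=L_j^{-1}$ on $Z_j$, while $\|a\|_{p,q}=L^{1/q}$ and $\|b\|_{p',q'}\leq J^{1/p'}L^{1/q'}$. The ratio is $\gtrsim J^{1/p}$.

\smallskip
(3) \emph{Let $p\geq\max\{2,q\}$}, so that $\rho=2$ and $\kappa=p'$. Let $b$ be the indicator of the diagonal of $Q\times Q$, and take
\[
Z_j=\{(k,n):\ n\in Q,\ k\in I_j(n)\setminus I_{j-1}(n)\},\qquad a=\sum_jL_j^{-1/p}\one_{Z_j}.
\]
On $Z_j$ we have $F_j\gtrsim L_j^{-1/p}$ and $G_j=L_j^{-1/p'}$, so $\Sigma\gtrsim JL$. Also $\|a\|_{p,q}\leq J^{1/p}L^{1/q}$ and $\|b\|_{p',q'}=L^{1/q'}$. The ratio is $\gtrsim J^{1/p'}$. When $p=2$ we may take $a=b$ instead. Then $F_j=L_j^{-1/2}$ on $Z_j$ and $\|a\|_{2,q}=L^{1/q}$, so the ratio is $\gtrsim J$.

\smallskip
These three examples cover all pairs $(p,q)$. Their sets $Z_j$ are disjoint and their exponents are at least $1/2$, which proves the second assertion. They also prove the first one when $q>1$.

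\smallskip
(4) \emph{Let $q=1$.} If $p\leq2$, take
\[
a=\one_{\{(0,0)\}},\qquad b=\sum_jL_j^{-1/p'}\one_{Q_j\times R_j},\qquad Z_j=Q_j\times\{0\}.
\]
Both norms equal $1$. On $Z_j$ we have $F_j=L_j^{-1/p}$ and $G_j\gtrsim L_j^{-1/p'}$, so the ratio is $\gtrsim J$.

If $p>2$, take $a=\one_{Q\times\{0\}}$. Set $b(k,n)=L_j^{1/p'}$ when $k\in Q$, $n\in R_j$ and $k-n\in2^j\zd$, and set $b=0$ elsewhere. Then $\|a\|_{p,1}\|b\|_{p',\infty}=L$. The set $Z_j=(Q\cap(R_j+2^j\zd))\times\{0\}$ has at least $L/2$ points, and on it $F_j=1$ and $G_j\geq1$. The ratio is again $\gtrsim J$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{T2}]
Let $X=B^s_{\infty,r}$ in case (a) and $X=C^N_b$ in case (b). In both cases $\Phi_1\in X$, so multiplication by $e^{2\pi i\Phi_1}$ is a bijection of $X$. Suppose that $T_{\Phi,\sigma}$ is bounded on $M^{p,q}$ for every $\sigma\in X$. By \eqref{tau}, the same holds for $T_{\Phi_0,\sigma}$. For $f,h\in\cS$, the functional $\sigma\mapsto\la T_{\Phi_0,\sigma}f,h\ra$ is continuous on $X\subset L^\infty$. The uniform boundedness principle gives
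\[
|\la T_{\Phi_0,\sigma}f,h\ra|\lesssim\|\sigma\|_X\|f\|_{M^{p,q}}\|h\|_{M^{p',q'}} .
\]
Hence the symbol of Proposition \ref{test} satisfies
\begin{equation}\label{final}
\Sigma\lesssim\|\sigma\|_X\|a\|_{p,q}\|b\|_{p',q'} .
\end{equation}

(a) Fix an integer $N_0>s_0$. By \eqref{sj}, $\|\Delta_i\sigma_j\|_\infty\lesssim\min\{1,2^{(j-i)N_0}\}$. Therefore
\[
2^{is_0}\|\Delta_i\sigma\|_\infty\lesssim\sum_{j=1}^J2^{-\varepsilon|i-j|},\qquad\varepsilon=\min\{s_0,N_0-s_0\}>0 .
\]
It follows that $\|\sigma\|_X\lesssim1$ if $s<s_0$, and that $\|\sigma\|_X\lesssim J^{1/r}$ if $s=s_0$. We compare \eqref{final} with the first assertion of Lemma \ref{examples} and let $J\to\infty$. This rules out $s<s_0$, and for $s=s_0$ it forces $r\leq r_{p,q}$.

(b) If $N\leq s_0$ and the sets $Z_j$ are disjoint, then \eqref{sj} gives $\|\sigma\|_{C^N_b}\lesssim1$. For large $J$, \eqref{final} then contradicts the second assertion of Lemma \ref{examples}.
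\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T2} there is $\sigma\in X$ such that $T_{\Phi,\sigma}$ is unbounded on $M^{p,q}$. Passing to the real or imaginary part and multiplying by a constant, we may assume that $\sigma$ is real, that $|\sigma|\leq1/2$, and that $\|\sigma\|_X$ is as small as we wish. Let $\varphi=(2\pi)^{-1}\arcsin\sigma$. Then $\|\varphi\|_X\lesssim\|\sigma\|_X$, by \eqref{comp} or by the chain rule. Since
\[
T_{\Phi+\varphi,1}-T_{\Phi-\varphi,1}=2i\,T_{\Phi,\sigma},
\]
one of the two operators on the left is unbounded, and we replace $\varphi$ by $-\varphi$ if necessary. If $X\subset C^2_b$, then $\nabla\varphi$ is bounded and $\varphi''$ is uniformly small. Hence $\Phi+\varphi$ is admissible and satisfies \eqref{H}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} K. Asada and D. Fujiwara, On some oscillatory integral transformations in $L^2(\R^n)$, \emph{Japan. J. Math.} 4 (1978), 299--361.

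\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{B95} A. Boulkhemair, $L^2$ estimates for pseudodifferential operators, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 22 (1995), 155--183.

\bibitem{B97} A. Boulkhemair, Remarks on a Wiener type pseudodifferential algebra and Fourier integral operators, \emph{Math. Res. Lett.} 4 (1997), 53--67.

\bibitem{CM} R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57, 1978.

\bibitem{CGNR} E. Cordero, K. Gr\"ochenig, F. Nicola and L. Rodino, Wiener algebras of Fourier integral operators, \emph{J. Math. Pures Appl.} 99 (2013), 219--233.

\bibitem{CN} E. Cordero and F. Nicola, Boundedness of Schr\"odinger type propagators on modulation spaces, \emph{J. Fourier Anal. Appl.} 16 (2010), 311--339.

\bibitem{CNR} E. Cordero, F. Nicola and L. Rodino, Time-frequency analysis of Fourier integral operators, \emph{Commun. Pure Appl. Anal.} 9 (2010), 1--21; arXiv:0710.3652.

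\bibitem{CNT} E. Cordero, F. Nicola and S. I. Trapasso, Almost diagonalization of $\tau$-pseudodifferential operators with symbols in Wiener amalgam and modulation spaces, \emph{J. Fourier Anal. Appl.} 25 (2019); arXiv:1802.10314.

\bibitem{CTW} E. Cordero, A. Tabacco and P. Wahlberg, Schr\"odinger-type propagators, pseudodifferential operators and modulation spaces, \emph{J. London Math. Soc.} 88 (2013), 375--395.

\bibitem{Co} H. O. Cordes, On compactness of commutators of multiplications and convolutions, and boundedness of pseudodifferential operators, \emph{J. Funct. Anal.} 18 (1975), 115--131.

\bibitem{book} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{G06} K. Gr\"ochenig, Time-frequency analysis of Sj\"ostrand's class, \emph{Rev. Mat. Iberoam.} 22 (2006), 703--724.

\bibitem{GCFZ} W. Guo, J. Chen, D. Fan and G. Zhao, Characterization of boundedness on weighted modulation spaces of $\tau$-Wigner distributions, \emph{Int. Math. Res. Not.} (2022); arXiv:2011.04467.

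\bibitem{GZ} W. Guo and G. Zhao, Sharp estimates of the Schr\"odinger type propagators on modulation spaces, arXiv:2507.05039.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces, Vol. I: Martingales and Littlewood--Paley Theory}, Springer, 2016.

\bibitem{RS} M. Ruzhansky and M. Sugimoto, Global $L^2$-boundedness theorems for a class of Fourier integral operators, \emph{Comm. Partial Differential Equations} 31 (2006), 547--569.

\bibitem{SlT} D. D. Sleator and R. E. Tarjan, A data structure for dynamic trees, \emph{J. Comput. System Sci.} 26 (1983), 362--391.

\bibitem{Su} M. Sugimoto, $L^p$-boundedness of pseudo-differential operators satisfying Besov estimates I, \emph{J. Math. Soc. Japan} 40 (1988), 105--122.

\bibitem{ST} M. Sugimoto and N. Tomita, The dilation property of modulation spaces and their inclusion relation with Besov spaces, \emph{J. Funct. Anal.} 248 (2007), 79--106.

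\bibitem{TCG} J. Toft, F. Concetti and G. Garello, Schatten--von Neumann properties for Fourier integral operators with non-smooth symbols II, \emph{Osaka J. Math.} 47 (2010), 739--786.

\end{thebibliography}

\end{document}
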